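\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\fF}{\mathfrak F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ham}{\mathsf H}
\newcommand{\CN}{\mathsf{CN}}
\newcommand{\bB}{\mathbf B}
\newcommand{\op}{\mathit{op}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title{Witt cancellation for conformal nets}
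\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call two completely rational chiral conformal nets commensurable if they are separated by a topological defect of finite index. We prove that they are commensurable as soon as they are joined by a nonzero dualizable defect in the $3$-category of conformal nets, although such a defect comes with no dynamics and no conformal symmetry. It follows that commensurability obeys Witt's cancellation law, and that the commensurability class of a coset net does not depend on the embedding that defines it. The proof constructs a ground state for the defect and then takes two scaling limits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two positive definite lattices are commensurable if they span isometric rational quadratic spaces. By Witt's theorem \cite{Witt}, if $L\oplus X$ and $L'\oplus X$ are commensurable, then so are $L$ and $L'$. One proof passes through indefinite forms and has three steps. Lagrangian correspondences between quadratic spaces can be composed. The space $X\oplus(-X)$ contains a Lagrangian, namely the diagonal. Finally, a Lagrangian correspondence between two positive definite spaces is the graph of an isometry.

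Chiral conformal field theories generalize positive definite even lattices, and topological defects of finite index generalize rational isometries. Deciding which theories are related in this way is a basic problem in the classification of rational conformal field theories \cite{Hoehn,MR}. The $3$-category $\CN$ of Bartels, Douglas, and Henriques \cite{BDH1,BDH3,BDH4} supplies the analogue of the indefinite forms, since its objects need not have positive energy. Their dualizability theorem \cite{BDH5} gives the first two steps of the argument above: finite defects can be composed, and a finite defect joins $\cX\otimes\cX^\op$ to the trivial net. This paper provides the third step.

\subsection*{Two kinds of defect}

By a \emph{chiral net} we mean an irreducible, diffeomorphism covariant, positive energy conformal net on $S^1=\RR\cup\{\infty\}$ that is completely rational, that is, split, strongly additive, and of finite $\mu$-index \cite{KLM}. A chiral net extends to a finite coordinate-free net, and so is an object of $\CN$ \cite[Sec.~4]{BDH1}.

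A \emph{defect} ${}_\cA D_\cB$ assigns von Neumann algebras to bicolored intervals, agrees with $\cA$ on white intervals and with $\cB$ on black ones, and satisfies isotony, locality, strong additivity, and a vacuum sector axiom \cite[Def.~1.7]{BDH3}. Only diffeomorphisms that are trivial near the color-change point act on it. As in \cite{BDH5}, all defects are finite sums of irreducible ones. The vacuum sector $H_0(D)$ is attached to a circle with two color-change points, and $D$ is \emph{finite} if the algebras of disjoint intervals around these points act through their spatial tensor product. A defect between finite nets is finite if and only if it has an adjoint in $\CN$ \cite[Sec.~2.3, 2.4]{BDH5}.

The defects of conformal field theory have far more structure. The following description is modeled on the phase boundaries of \cite{BKLR}, without the assumption of a common subnet of finite index. A \emph{representation on the line} is a compatible family of normal representations of the algebras of bounded intervals of $\RR$. A conditional expectation $E$ has \emph{finite index} if there is a constant $C$ with $x\le C\,E(x)$ for all $x\ge0$.

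\begin{definition}\label{def:top}
A \emph{stationary defect} between chiral nets $\cA$ and $\cB$ consists of representations $\pi_\cA$ and $\pi_\cB$ on the line, acting on one Hilbert space $H$, a unitary group $U(t)=e^{itP}$, and a unit vector $\Omega\in H$, such that:
\begin{itemize}
\item[$\circ$] $P\ge0$, $P\Omega=0$, and $U$ implements the translations in both representations;
\item[$\circ$] $\Omega$ induces the vacuum state of $\cA$ and the vacuum state of $\cB$;
\item[$\circ$] $\pi_\cA(\cA(I))$ commutes with $\pi_\cB(\cB(J))$ whenever $I$ lies to the left of $J$.
\end{itemize}
For a bounded interval $I$, put $M(I):=\pi_\cA(\cA(I))\vee\pi_\cB(\cB(I))$. The stationary defect is \emph{cyclic} if $\Omega$ is cyclic for $\bigcup_I M(I)$. It is a \emph{topological defect} if it is cyclic and each $M(I)$ has normal conditional expectations of finite index onto $\pi_\cA(\cA(I))$ and onto $\pi_\cB(\cB(I))$ that preserve the state of $\Omega$. If a topological defect exists, we call $\cA$ and $\cB$ \emph{commensurable} and write $\cA\sim\cB$.
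\end{definition}

\noindent The name is justified by Proposition~\ref{prop:stress}: in a topological defect the stress tensors of $\cA$ and $\cB$ coincide, so the same unitaries implement the diffeomorphisms on both nets. The simplest example is an inclusion $\cA\subset\cB$ of finite index, acting on the vacuum Hilbert space of $\cB$.

\subsection*{Statement of results}

Our main theorem is that the two kinds of defect connect the same pairs of nets.

\begin{introthm}[Existence of topological defects]\label{thmA}
Two chiral nets are joined by a nonzero dualizable defect in $\CN$ if and only if they are commensurable. In particular, chiral nets that are equivalent in $\CN$ are commensurable.
\end{introthm}

\noindent The two directions are Proposition~\ref{prop:topfinite} and Theorem~\ref{thm:main}. The meaning of equivalence in $\CN$ was left open in \cite[Sec.~6]{DH}. Theorem~\ref{thmA} shows that it forces the two nets to have a common, generally non-local, conformal extension of finite index. One consequence is that their central charges agree; for obstructions of that kind see also \cite{HOW,JST}.

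Topological defects only relate nets of the same chirality, whereas a finite defect may be built from antichiral nets as well. Theorem~\ref{thmA} therefore produces topological defects for which no direct construction is apparent.

\begin{introthm}[Witt cancellation]\label{thmB}
Commensurability is an equivalence relation on chiral nets, compatible with tensor products. If $\cA\otimes\cX\sim\cB\otimes\cX$, then $\cA\sim\cB$.
\end{introthm}

\begin{introthm}[Cosets do not depend on the embedding]\label{thmC}
Let $\cX\otimes\cC_1\subset\cA$ and $\cX\otimes\cC_2\subset\cB$ be finite index inclusions of chiral nets. If $\cA\sim\cB$, for instance if $\cA=\cB$, then $\cC_1\sim\cC_2$. Moreover $\cX\otimes\cC_1$ and $\cX\otimes\cC_2$ are separated by a topological defect in which the two copies of $\cX$ coincide.
\end{introthm}

\noindent These are Theorem~\ref{thm:cancel} and Corollary~\ref{cor:coset} below.

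\subsection*{Coset theories}

M\"oller and Rayhaun \cite{MR} conjecture that two rational theories are related by topological manipulations whenever their central charges agree and their representation categories are Witt equivalent. Both invariants take values in groups, so the conjecture predicts cancellation. Theorem~\ref{thmB} proves this prediction for topological defects. It also gives a meaning to the formula $[\cC_1]=[\cA]-[\cX]$ for a coset, because the commensurability classes embed in their Grothendieck group.

Here is an example. The conformal inclusions
\begin{gather*}
SU(2)_{28}\otimes \mathit{Spin}(14)_3\subset \mathit{Spin}(42)_1,\\
SU(2)_{28}\otimes \mathit{Vir}_{7/10}\otimes \mathit{Spin}(35)_1\subset \mathit{Spin}(7)_1\otimes \mathit{Spin}(35)_1\subset \mathit{Spin}(42)_1
\end{gather*}
come from two actions of $SU(2)$ on $\RR^{42}$ with the same Dynkin index: fourteen copies of spin $1$, and spin $3$ plus a trivial summand. They are finite index inclusions of chiral nets (see \cite{OAI} for a general statement). Hence
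\[
\mathit{Spin}(14)_3\ \sim\ \mathit{Vir}_{7/10}\otimes \mathit{Spin}(35)_1 .
\]
After folding, the defect of Theorem~\ref{thmC} is a conformal boundary condition that preserves the current algebra $\cX$, although the symmetry acts differently on left movers and right movers. For abelian symmetries of free fermions, such boundary conditions can be written down using lattices \cite{BST}.

Our results are existence theorems. We do not bound the index of the topological defect, we do not show that it is equivalent to the given finite defect, and we do not prove the conjecture of \cite{MR}.

\subsection*{Renormalization}

In physics, an impurity in a critical system is expected to become a conformal defect at large distances \cite{AL}, and its entropy decreases along the way \cite{FK,CST}. Our proof follows this picture but uses no entropy. A finite defect has no Hamiltonian, so we first choose one whose ground states are locally normal. Finiteness then yields a Pimsner--Popa inequality, valid up to a fixed operator localized near the defect. A scaling limit at large distances, in the manner of Buchholz and Verch \cite{BV}, removes that operator and gives a stationary defect of finite index. A second scaling limit, at short distances, makes it topological.

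\section{Topological defects}

This section collects the standard results that we use, and shows that a topological defect determines a finite defect.

\subsection{Conventions and standard facts}\label{sec:facts}

We write $H_\cA$ for the vacuum Hilbert space of a chiral net $\cA$, $\omega$ for the vacuum state, and $\tau_t$ and $\delta_r$ for translations and dilations. We use freely the Reeh--Schlieder theorem, Haag duality, the Bisognano--Wichmann property, and the continuity of $\cA(I)$ in $I$ \cite{GF}. The local algebras of a nontrivial net are type III factors, and $\delta_r(y)\to\omega(y)$ weakly as $r\to0$ for every $y$ localized in a bounded interval. If an interval $I\subset S^1$ is cut into two subintervals $I_1$ and $I_2$, then strong additivity and Haag duality give the first of the following equalities, and the second is a special case:
\begin{equation}\label{eq:sa}
\cA(I)\cap\cA(I_1)'=\cA(I_2),\qquad \cA(-\infty,v)\cap\cA(u,\infty)=\cA(u,v).
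\end{equation}

For a smooth real vector field $f$ supported in $I$, the smeared stress tensor $T(f)$ is affiliated with $\cA(I)$, and $e^{itT(f)}$ implements the flow of $f$. The smooth vectors of $L_0$ form a core for every $T(f)$, and they are preserved by the unitaries $W(\gamma)$ that implement diffeomorphisms. By \cite{FH}, the operator $T(f)$ is bounded below if $f\ge0$, and for $f$ and $\gamma$ compactly supported in $\RR$ we have
\[
W(\gamma)T(f)W(\gamma)^*=T(\gamma_*f)-\tfrac{c}{24\pi}\textstyle\int f\cdot S\gamma,
\]
where $S\gamma$ is the Schwarzian derivative. When $\sqrt f$ is smooth, an integration by parts turns this into
\begin{equation}\label{eq:FH}
W(\gamma)T(f)W(\gamma)^*=T(\gamma_*f)+\beta(\gamma_*f)-\beta(f),\qquad
\beta(f):=\tfrac{c}{12\pi}\textstyle\int\big((\sqrt f)'\big)^2.
\end{equation}

Let $E:M\to N$ be a normal conditional expectation of finite index, where $N$ is $\CC$ or a type III factor. Then there is a finite \emph{basis} $\{m_i\}\subset M$, meaning that $x=\sum_i m_iE(m_i^*x)$ for all $x\in M$. Conversely, a finite basis implies finite index. The relative commutants of $N$ in $M$ and in the basic construction are finite-dimensional \cite{PP,BDHa}. Every faithful normal expectation $M\to N$ has the form $E(k^*\cdot k)$ with $k\in N'\cap M$ invertible \cite{CD}, and so it too has finite index.

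\subsection{The algebras of a topological defect}

In a stationary defect, $M(u,v)$ commutes with $\pi_\cA(\cA(I))$ for $I$ to the left of $u$, and with $\pi_\cB(\cB(J))$ for $J$ to the right of $v$. For a half-line $I$, let $M(I)$ be generated by the algebras of its bounded subintervals.

Suppose that the stationary defect is cyclic. Since $P\ge0$, the Reeh--Schlieder argument shows that $\Omega$ is cyclic for every $M(I)$. The vectors of $M(v,\infty)\Omega$ are therefore dense, and to the left of $v$ they induce functionals on $\cA$ that are dominated by multiples of $\omega$. Hence $\pi_\cA$ extends normally to left half-lines. Likewise $\pi_\cB$ extends normally to right half-lines.

We identify the cyclic subspace of $\Omega$ under $\pi_\cA$ with $H_\cA$, and write $e_\cA$ for its projection. Define $e_\cB$ in the same way.

\begin{lemma}\label{lem:sep}
Suppose that a cyclic stationary defect satisfies
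\begin{equation}\label{eq:compress}
e_\cA M(I)e_\cA\subset\cA(I)\quad\text{on }H_\cA,\qquad e_\cB M(I)e_\cB\subset\cB(I)\quad\text{on }H_\cB
\end{equation}
for all bounded $I$. Let $I$ be a bounded interval or a half-line. Then $\Omega$ is separating for $M(I)$, the representation $\pi_\cA$ is normal on $\cA(I)$, and $E_\cA(x):=\pi_\cA(e_\cA xe_\cA)$ is a faithful normal conditional expectation on $M(I)$ that preserves the state of $\Omega$. The same holds for $\cB$.
\end{lemma}

\begin{proof}
By continuity, \eqref{eq:compress} holds for half-lines. Let $x\in M(I)$ with $x\Omega=0$. Then $e_\cA x^*xe_\cA\in\cA(I)$ annihilates the vacuum, so $xe_\cA=0$. Similarly $xe_\cB=0$. Thus $xy\Omega=0$ for every generator $y$ of $M(I)$. Repeating the argument with $xy$ in place of $x$, we find that $x$ vanishes on $M(I)\Omega$, so $x=0$. In particular, restriction to $H_\cA$ is an isomorphism onto $\cA(I)$ from the von Neumann algebra that $\pi_\cA$ generates over $I$. The remaining claims follow.
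\end{proof}

A topological defect satisfies \eqref{eq:compress}, and its expectations are those of the lemma. By Takesaki's theorem \cite{Tak}, the modular operator and conjugation of $(M(I),\Omega)$ commute with $e_\cA$ and $e_\cB$, and restrict to those of $\cA(I)$ and $\cB(I)$.

\begin{lemma}\label{lem:basis}
In a topological defect, let $I_0\subset I$, where $I_0$ is bounded and $I$ is bounded or a half-line. A basis for $E_\cA$ on $M(I_0)$ is also a basis for $E_\cA$ on $M(I)$, and similarly for $E_\cB$. Consequently, for $u<u'<v'<v$,
\begin{equation}\label{eq:Madd}
M(u,v)=\pi_\cA(\cA(u,u'))\vee M(u',v')\vee\pi_\cB(\cB(v',v)).
\end{equation}
\end{lemma}

\begin{proof}
A basis $\{m_i\}$ for $M(I_0)$ satisfies $\sum m_ie_\cA m_i^*=1$ on the dense subspace $M(I_0)\Omega$. For $x\in M(I)$ this gives $x\Omega=\sum m_iE_\cA(m_i^*x)\Omega$, and $\Omega$ is separating. Equation \eqref{eq:Madd} now follows from the strong additivity of $\cA$ and $\cB$.
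\end{proof}

\subsection{Topological defects are finite}

\begin{proposition}\label{prop:topfinite}
A topological defect between $\cA$ and $\cB$ determines a nonzero finite defect ${}_\cA D_\cB$ with $D([u,v])=M(u,v)$ for $u<0<v$.
\end{proposition}

\begin{proof}
Color the negative half-line white and the positive one black. Up to orientation, every genuinely bicolored interval is isomorphic to some $[u,v]$, and we assign the opposite algebra to the opposite orientation. An embedding $\varphi:[u,v]\to[u',v']$ that is the identity near $0$ extends to a product $\gamma_-\gamma_+$ of diffeomorphisms compactly supported in $(-\infty,0)$ and $(0,\infty)$. Let $D(\varphi)$ be conjugation by $\pi_\cA(W(\gamma_-))\,\pi_\cB(W(\gamma_+))$. On the three generating algebras in \eqref{eq:Madd}, with a small middle interval around $0$, it acts as $\cA(\varphi)$, the identity, and $\cB(\varphi)$. So it maps $M(u,v)$ into $M(u',v')$, is independent of choices, and is functorial. Isotony and locality are clear, and strong additivity is \eqref{eq:Madd}.

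Identify $L^2(M(-1,1))$ with $H$, and let $J$ be the modular conjugation. Let $j$ be the antilinear map of $\cA$ induced by the reflection $x\mapsto1/x$. For $y\in\cA(-1,-\e)$, the operators $J\pi_\cA(y)J$ and $\pi_\cA(j(y))$ both commute with $M(-1,1)$, and they agree on $\Omega$. Hence they are equal. So the left and right actions of $\cA(-1,-\e)$ extend to the action $\pi_\cA$ of $\cA(-1/\e,-\e)$. The same argument applies to $\cB(\e,1)$. This is the vacuum sector axiom.

The center of $M(u,v)$ is finite-dimensional. By \eqref{eq:Madd} it lies in the center of the algebra of any larger interval. These algebras are all isomorphic, so their centers are equal. Thus $D$ is a finite sum of irreducible defects.

For finiteness, let $I=(-\frac12,\frac12)$ and let $\{m_i\}$ be a basis for $E_\cA$ on $M(I)$. For $x,x'\in M(I)$, we have $x=\sum E_\cA(xm_i)m_i^*$, and hence
\[
\langle\Omega,x\,Jx'J\,\Omega\rangle=\sum_{i,k}\big\langle\Omega,\;E_\cA(xm_i)\,JE_\cA(x'm_k)J\;\zeta_{ik}\big\rangle,
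\qquad \zeta_{ik}:=e_\cA m_i^*Jm_k^*\Omega .
\]
The maps $x\mapsto E_\cA(xm_i)$ are normal and completely bounded, and by the split property $\cA(I)$ and $J\cA(I)J$ generate their spatial tensor product on $H_\cA$. So the state of $\Omega$ is normal on $M(I)\,\bar\otimes\,JM(I)J$. Since $\Omega$ is cyclic, the whole representation is normal.
\end{proof}

\section{Ground states of a finite defect}\label{sec:ground}

In this section we turn a finite defect into a stationary one, and record what finiteness says about the result. Fix chiral nets $\cA$ and $\cB$, not both trivial, and an irreducible finite defect ${}_\cA D_\cB$. Its algebras are factors. Put $K:=H_0(D)$.

Cut the bicolored circle into consecutive intervals $J_1,\dots,J_4$, with $J_1$ and $J_3$ genuinely bicolored, $J_2$ white, and $J_4$ black. We use two consequences of finiteness.
\begin{enumerate}[(D1)]
\item If $J\subset J'$ are genuinely bicolored and $J$ lies in the interior of $J'$, then there is a type I factor between $D(J)$ and $D(J')$.
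\item The algebras $\cA(J_2)$ and $\cB(J_4)$ generate their spatial tensor product on $K$, and $(D(J_1)\vee D(J_3))'$ has a normal conditional expectation of finite index onto it.
\end{enumerate}
The first is the definition of finiteness, combined with Haag duality on $H_0(D)$ \cite[Ch.~1]{BDH3}. The second is the dualizability of $K$ as a bimodule between $D(J_1)\bar\otimes D(J_3)$ and $(\cA(J_2)\bar\otimes\cB(J_4))^\op$; see \cite[Sec.~1.1]{BDH5}, \cite[Prop.~3.18]{BDH3}, and \cite[Sec.~7]{BDH0}.

\subsection{A Hamiltonian}

Let $p_0$ be the point at which the oriented circle passes from white to black. Choose a white interval $I_\circ$ and a black interval $I_\bullet$. Choose a smooth vector field $f\ge0$, with smooth square root, that is supported in their interiors and is positive exactly on two open intervals $O_\circ\subset I_\circ$ and $O_\bullet\subset I_\bullet$. The flow of $f$ identifies each of $O_\circ$ and $O_\bullet$ with $\RR$. In this way $\cA$ and $\cB$ are represented on the line, on the Hilbert space $K$. For $u,v\in\RR$, we write $D(u,v)$ for the algebra of the interval that runs from $u\in O_\circ$ through $p_0$ to $v\in O_\bullet$. This algebra grows as $u$ decreases and as $v$ increases.

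By (D2), the type III factor $\cA(I_\circ)\bar\otimes\cB(I_\bullet)$ acts normally on $K$, so $K$ is isomorphic as a module to $H_\cA\otimes H_\cB$. The two parts of $f$ give commuting operators $T_\circ$ and $T_\bullet$, which are bounded below. Conjugation by $e^{itT_\circ}$ maps $D(u,v)$ onto $D(u+t,v)$, and conjugation by $e^{itT_\bullet}$ maps it onto $D(u,v+t)$.

The flow of $f$ never reaches $p_0$. To couple the two sides, we take a self-adjoint element $h\in D(0,0)$ and put
\[
\Ham:=T_\circ+T_\bullet+h-\inf\operatorname{spec}(T_\circ+T_\bullet+h),\qquad \alpha_t:=\Ad e^{it\Ham}.
\]
A \emph{ground state} is a state $\psi$ on $\bB(K)$, not necessarily normal, such that $\psi(g(\Ham))=g(0)$ for all $g\in C_0(\RR)$. Equivalently, it is a weak$^*$ limit of normal states whose mean energy tends to $0$. The ground states form a nonempty weak$^*$ compact set, and they are $\alpha$-invariant.

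The next lemma is an elementary instance of Stegall's variational principle \cite{Ste}.

\begin{lemma}\label{lem:h}
One can choose $h$ so that every ground state is normal on $D(1,-1)$.
\end{lemma}

\begin{proof}
By (D1) there is a type I factor $N$ with $D(1,-1)\subset N\subset D(0,0)$. Put $\eta_k:=2^{-k^2}$, so that $\sum_{j>k}\eta_j\le2^{-k}\eta_k$. Starting from $S_0:=T_\circ+T_\bullet$, we define operators $S_k$, and write $\lambda_k$ for the infimum of the spectrum of $S_k$. Choose a unit vector $\xi_k$ with $\langle\xi_k,S_{k-1}\xi_k\rangle\le \lambda_{k-1}+2^{-k}\eta_k$. Then choose a projection $e_k$ of finite rank in $N$ with $\langle\xi_k,(1-e_k)\xi_k\rangle\le2^{-k}$, and set $S_k:=S_{k-1}+\eta_k(1-e_k)$.

Let $h:=\sum\eta_k(1-e_k)$. Testing on $\xi_k$ shows that the infimum of the spectrum of $S_0+h$ is at most $\lambda_{k-1}+3\cdot2^{-k}\eta_k$. On the other hand, $S_0+h\ge \lambda_{k-1}+\eta_k(1-e_k)$. Hence $\Ham\ge\eta_k(1-e_k-3\cdot2^{-k})$. Every ground state therefore satisfies $\psi(1-e_k)\le3\cdot2^{-k}$, and so is normal on $N$.
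\end{proof}

We fix such an $h$ from now on.

\subsection{Ground states are locally normal}

Positivity of energy spreads normality beyond the support of $h$.

\begin{lemma}\label{lem:normal}
Every ground state is normal on $D(u,v)$, for all $u$ and $v$.
\end{lemma}

\begin{proof}
Let $(\pi,\Omega)$ be the GNS representation of $\bB(K)$ for a ground state $\psi$. We have $T_\bullet\le\Ham+\text{const}$ as quadratic forms. So if $q_\lambda$ is the spectral projection of $T_\bullet$ for $(-\infty,\lambda]$, then $\psi(q_\lambda)\to1$ as $\lambda\to\infty$. The function $F(t):=\pi(e^{itT_\bullet})\Omega$ is thus the uniform limit of the functions $\pi(e^{itT_\bullet}q_\lambda)\Omega$. Since $T_\bullet$ is bounded below, $F$ extends continuously to a holomorphic function on the upper half-plane.

The vectors that induce normal functionals on $D(1,-2)$ form a closed subspace. The vector $F(t)$ belongs to it if and only if $\psi$ is normal on $D(1,-2-t)$. This holds for $t\ge-1$ by Lemma~\ref{lem:h}, and hence for all $t$ by analyticity. So $\psi$ is normal on every $D(1,v)$. The same argument, applied to $T_\circ$ and $D(2,v)$, completes the proof.
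\end{proof}

Put $\alpha^0_t:=\Ad e^{it(T_\circ+T_\bullet)}$. If $\alpha^0_s(y)$ commutes with $h$ for all $s$ between $0$ and $t$, then $\alpha_t(y)=\alpha^0_t(y)$. So for $y\in\cA(I)$ and $z\in\cB(I)$ the operators
\begin{align*}
a(y)&:=\alpha_t(\tau_{-t}\,y),&&\text{for any $t$ with }I-t\subset(-\infty,0],\\
b(z)&:=\alpha_t(\tau_{-t}\,z),&&\text{for any $t$ with }I-t\subset[0,\infty),
\end{align*}
are well defined. They are the incoming and outgoing fields. Both $a$ and $b$ are representations on the line that intertwine $\tau$ with $\alpha$. If $I$ lies to the left of $J$, then a single $t$ serves for both intervals, so $a(\cA(I))$ commutes with $b(\cB(J))$.

By the Dyson series, $\alpha_t$ differs from $\alpha^0_t$ by conjugation with a unitary in the algebra generated by the elements $\alpha^0_s(h)\in D(s,s)$, for $s$ between $0$ and $t$. Taking $t=v$ for $a$, and $t=u$ for $b$, we obtain
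\begin{equation}\label{eq:causal}
a(\cA(u,v))\vee b(\cB(u,v))\subset D(u,v)\qquad\text{for }u\le0\le v.
\end{equation}

Fix a ground state, with GNS representation $(\pi,\Omega)$, and let $H$ be the closure of $\bigcup_{u,v}\pi(D(u,v))\Omega$. By Lemma~\ref{lem:normal}, each $D(u,v)$ acts normally on $H$. For $x\in D(u,v)$ and bounded $t$, the orbit $\alpha_t(x)$ is strongly continuous and stays in a fixed algebra $D(u',v')$. So $\pi(e^{it\Ham})$ restricts to a strongly continuous group $U(t)=e^{itP}$ on $H$. For $g\in C_c(\RR)$ and $\hat g(\lambda):=\int g(t)e^{it\lambda}dt$, the vector $\pi(\int g(t)\alpha_t(x)dt)\Omega$ equals $\hat g(P)\pi(x)\Omega$ by normality, and equals $\pi(\hat g(\Ham))\pi(x)\Omega$ by the ground state condition. Therefore
\begin{equation}\label{eq:gP}
g(P)=\pi(g(\Ham))|_H\qquad\text{for all }g\in C_0(\RR).
\end{equation}
In particular $P\ge0$, and every $U$-invariant unit vector of $H$ induces a ground state. We put $\pi_\cA:=\pi\circ a$ and $\pi_\cB:=\pi\circ b$, acting on $H$.

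\subsection{The incoming and outgoing fields are in the vacuum}

\begin{proposition}\label{prop:stationary}
The data $(H,\pi_\cA,\pi_\cB,U,\Omega)$ form a stationary defect.
\end{proposition}

\begin{proof}
It remains to identify the states. We treat $\phi:=\langle\Omega,\pi_\cB(\cdot)\Omega\rangle$; for $\cA$ one exchanges left with right and reverses time. The state $\phi$ is locally normal and translation invariant. It suffices to show that it is dilation invariant, for then $\phi(y)=\lim_{r\to0}\phi(\delta_ry)=\omega(y)$. We will dilate an interval by sending it through a region in which the speed of the flow changes slowly.

Fix a smooth function $0\le k\le1$ that is supported in $(2,10)$ and equals $1$ on $[3,9]$. For $0<\e\le\frac12$ and $R>0$, define $v_\pm(x):=1\pm\e\,k(x/R)$ on $O_\bullet\cong\RR$. Let $\gamma_\pm$ be the diffeomorphism of $O_\bullet$ that is the identity for $x\le 2R$ and carries $f$ to $v_\pm f$. For large $x$ it is a translation, that is, a time map of the flow of $f$. So it extends by the identity to a diffeomorphism of $I_\bullet$. By locality, $W(\gamma_\pm)$ commutes with $h$ and $T_\circ$. By \eqref{eq:FH}, the nonnegative operators $\Ham_\pm:=W(\gamma_\pm)\Ham\,W(\gamma_\pm)^*$ satisfy, on a common core,
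\[
\Ham_++\Ham_-=2\Ham+s,\qquad s:=\beta(v_+f)+\beta(v_-f)-2\beta(f).
\]
Now $\beta(vf)$ is the sum of $\frac c{12\pi}\int(\partial_x\sqrt v)^2dx$, computed in the flow coordinate, and a term that is linear in $v$. The linear terms cancel in $s$. Hence $3Rs\le C\e^2$, with $C$ independent of $\e$ and $R$.

Put $V:=e^{3iR\Ham_+}$. Since $0\le\Ham_+\le2\Ham+s$ and $|e^{i\lambda}-1|\le\lambda$ for $\lambda\ge0$, every ground state satisfies $|\psi(V)-1|\le C\e^2$. Let $p$ be the projection onto the $U$-invariant vectors of $H$. The operator $p(\pi(V)-1)p$ has numerical radius at most $C\e^2$. So the vector $\eta:=(\pi(V)^*-1)\Omega$ satisfies
\begin{equation}\label{eq:eta}
\|\eta\|^2\le2C\e^2,\qquad\|p\eta\|\le2C\e^2 .
\end{equation}

Let $y\in\cB(I)$ be self-adjoint with $\|y\|\le1$. Given $L>0$, choose $R$ and $t_0$ so that $\bar y:=\frac1L\int_{t_0}^{t_0+L}\tau_t(y)\,dt$ is localized in $[R,2R]$. Conjugation by $V$ acts on $\bar y$ by the flow of $v_+\partial_x$ for time $3R$. This flow carries $[R,2R]$ into the region where $v_+=1+\e$, so on $[R,2R]$ it is affine with slope $1+\e$. By translation invariance,
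\[
\phi(\delta_{1+\e}y)-\phi(y)=\phi(V\bar yV^*)-\phi(\bar y)=2\operatorname{Re}\langle\eta,\pi_\cB(\bar y)\Omega\rangle+\langle\eta,\pi_\cB(\bar y)\eta\rangle .
\]
By the mean ergodic theorem, $\pi_\cB(\bar y)\Omega\to p\,\pi_\cB(y)\Omega$ as $L\to\infty$, uniformly in $t_0$. With \eqref{eq:eta} this gives $|\phi(\delta_{1+\e}y)-\phi(y)|\le6C\e^2$, for every bounded $I$. Applying the estimate $n$ times with $1+\e=r^{1/n}$, and letting $n\to\infty$, we get $\phi\circ\delta_r=\phi$ for all $r>1$.
\end{proof}

\subsection{A Pimsner--Popa inequality}

By \eqref{eq:causal}, the outgoing algebra $b(\cB(u,0))$ lies in the algebra generated by $\cA(u,0)$ and the fixed algebra $D(0,0)$. We now show that $D(0,0)$ makes a contribution of bounded size, uniformly in $u$.

\begin{lemma}\label{lem:PP}
There are a unital completely positive map $E$ on $\bigcup_uD(u,0)$, an element $w\in D(-1,2)$, and a constant $C$ such that, for all $u\le-1$:
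\begin{enumerate}[\rm(a)]
\item $E$ maps $D(u,0)$ into $\cA(u,0)$ and is a bimodule map over $\cA(u,-1)$;
\item $w^*xw\le C\,E(x)$ for all $x\ge0$ in $D(u,0)$;
\item $|\psi(w)-1|\le\frac12$ for every ground state $\psi$.
\end{enumerate}
The mirror statement holds for $\cB$ and the algebras $D(0,v)$.
\end{lemma}

\begin{proof}
By (D1) and the split property of $\cB$, there are type I factors
\[
D(0,0)\subset N_1\subset D(-1,1),\qquad\cB(0,1)\subset N_2\subset\cB(-1,2).
\]
Every ground state is normal on $N_1$ and $N_2$, and the ground states form a compact set. By Dini's theorem there are projections $q_i$ of finite rank $n_i$ in $N_i$ such that $\psi(1-q_i)\le\frac1{16}$ for all ground states. Then $w:=q_1q_2$ satisfies (c).

Let $E_i:\bB(K)=N_i\bar\otimes N_i'\to N_i'$ be the slice map of the tracial state on $q_iN_iq_i$. For $x\ge0$, the Pimsner--Popa inequality for matrices gives $q_ixq_i\le n_i^2E_i(x)$.

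Apply (D2) with $D(J_1)=D(0,0)$, with $J_2$ the part of $I_\circ$ to the left of $0$, and with $J_4=[0,1]\subset O_\bullet$. Call the resulting expectation $F$, and its constant $C_F$. If $x\in D(u,0)$, then $E_1(x)$ commutes with $D(J_1)\subset N_1$. It also commutes with $D(J_3)$, because both $x$ and $N_1$ do. So we can define
\[
E:=E_2\circ F\circ E_1 .
\]
As $\cB(J_4)\subset N_2\subset\cA(J_2)'$, this map takes values in $\cA(J_2)$. The three inequalities combine to give (b), with $C=n_1^2n_2^2C_F$. All three maps are bimodular over the algebra of the part of $J_2$ to the left of $-1$. Hence $E(x)$ commutes with the algebra of the part of $J_2$ to the left of $u$, and $E(x)\in\cA(u,0)$ by \eqref{eq:sa}.
\end{proof}

\section{A characterization of commensurable nets}

We describe the scaling limits of a stationary defect, apply them to the defect of Section~\ref{sec:ground}, and deduce the cancellation theorem.

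\subsection{Scaling limits}

Let $(H,\pi_\cA,\pi_\cB,U,\Omega)$ be any stationary defect, and let $(r_n)$ be a sequence of positive numbers. All limits over $n$ are taken along a fixed free ultrafilter. Call $y\in\cA(I)$ \emph{regular} if it is localized in a compact subinterval of the interior of $I$ and $t\mapsto\tau_t(y)$ is norm continuous. The regular elements form a weakly dense $*$-subalgebra. The same applies to $\cB$.

For bounded $I$, let $\fF(I)$ be the $C^*$-algebra of bounded sequences generated by $(\pi_\cA(\delta_{r_n}y))_n$ and $(\pi_\cB(\delta_{r_n}z))_n$, with $y\in\cA(I)$ and $z\in\cB(I)$ regular. Let $\fF$ be the closure of the union of these algebras. Bounded sequences of operators act on the ultrapower of $H$. In the ultrapower, let $\hat H$ be the closure of $\fF\Omega$ and let $Q$ be its projection. We write $\sigma$ for the representation of $\fF$ on $\hat H$.

\begin{lemma}\label{lem:limit}
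The space $\hat H$ carries a cyclic stationary defect with local algebras $\hat M(I)=\sigma(\fF(I))''$. For every bounded sequence $y_n\in\cA(I)$ with weak limit $y$,
\begin{equation}\label{eq:weak}
Q\,\big(\pi_\cA(\delta_{r_n}y_n)\big)_n\,Q=\hat\pi_\cA(y),
\end{equation}
and similarly for $\cB$.
\end{lemma}

\begin{proof}
The unitaries $\hat U(t):=(U(r_nt))_n$ fix $\Omega$ and conjugate $\fF(I)$ to $\fF(I+t)$. Their orbits in $\fF$ are norm continuous. So $\hat U$ is strongly continuous on $\hat H$. If $g\in L^1(\RR)$ and $\hat g$ vanishes on $[0,\infty)$, then $\int g(t)\hat U(t)x\Omega\,dt=0$ for $x\in\fF$, since the integral can be computed term by term. Thus $\hat U$ has positive energy. By the Reeh--Schlieder argument, the vectors $m\Omega$ with $m\in\bigcup_v\fF(u,v)$ are dense in $\hat H$, for each $u$.

Define $\hat\pi_\cA(y)$ by \eqref{eq:weak} for constant sequences. Let $\tilde I$ be a bounded interval that contains the closure of $I$ in its interior, and let $m=(m_n)$ be localized to the right of $\tilde I$. The functionals
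\[
\phi_n(y):=\langle m_n\Omega,\pi_\cA(\delta_{r_n}y)\,m_n\Omega\rangle
\]
satisfy $0\le\phi_n\le\|m\|^2\omega$ on $\cA(\tilde I)$. There is a type I factor between $\cA(I)$ and $\cA(\tilde I)$, and order intervals of trace class operators are norm compact. So on $\cA(I)$ the $\phi_n$ converge in norm to a normal functional. By density and polarization, $\hat\pi_\cA$ is normal and \eqref{eq:weak} holds. On regular elements $\hat\pi_\cA$ is given by $\sigma$, so it is a representation. For $\cB$, use elements $m$ localized on the left. The conditions of Definition~\ref{def:top} hold for regular elements, and extend by normality.
\end{proof}

\begin{lemma}\label{lem:index}
Let $\ell\ge0$ satisfy $\ell/r_n\to0$. Let $E$ be a unital completely positive map on $\bigcup_uM(u,0)$, let $w\in\bB(H)$, and let $C$ be a constant. Suppose that, for all $u<-\ell$:
\begin{enumerate}[\rm(a)]
\item $E$ maps $M(u,0)$ into $\cA(u,0)$ and is a bimodule map over $\cA(u,-\ell)$;
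\item $w$ commutes with $\pi_\cA(\cA(u,-\ell))$, and $w^*xw\le C\,\pi_\cA(E(x))$ for all $x\ge0$ in $M(u,0)$;
\item $QwQ$ is invertible on $\hat H$.
\end{enumerate}
Then $\hat M(-\infty,0)$ has a normal conditional expectation of finite index onto $\hat\pi_\cA(\cA(-\infty,0))$. Any such expectation maps $\hat M(u,0)$ onto $\hat\pi_\cA(\cA(u,0))$. The mirror statement holds for $\cB$.
\end{lemma}

\begin{proof}
For $x=(x_n)\in\fF(u,0)$, let $\hat E(x)\in\cA(u,0)$ be the weak limit of $\delta_{r_n}^{-1}E(x_n)$. This defines a unital completely positive map from the closure $\fF_-$ of $\bigcup_u\fF(u,0)$ to $\cA(-\infty,0)$. Since $\ell/r_n\to0$, it is bimodular over the regular elements of each $\cA(u,0)$. For the same reason, $\bar w:=QwQ$ commutes with $\hat\pi_\cA(\cA(-\infty,0))$.

The projection $Q$ commutes with $\fF$. So for $x\ge0$, condition (b) and \eqref{eq:weak} give
\[
\bar w^*\sigma(x)\bar w\le Qw^*xwQ\le C\,\hat\pi_\cA(\hat E(x)).
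\]
The right side commutes with $\bar w$. Therefore $\sigma(x)\le C'\hat\pi_\cA(\hat E(x))$, where $C':=C\|\bar w^{-1}\|^2$.

Extend $\sigma$ and $\hat E$ to normal maps on the bidual of $\fF_-$. The inequality persists by Kaplansky's theorem. Let $z$ be the central support of $\sigma$. Then $E_1(\sigma(x)):=\hat\pi_\cA(\hat E(zx))$ is a well defined normal completely positive map on $\hat M(-\infty,0)$. It is bimodular over $\cA(-\infty,0)$, and $x\le C'E_1(x)$ for $x\ge0$. So $E_1(1)$ is a nonzero scalar, and $E_1/E_1(1)$ is the required expectation. The claim about $\hat M(u,0)$ follows from \eqref{eq:sa}, because that algebra commutes with $\hat\pi_\cA(\cA(-\infty,u))$.
\end{proof}

\subsection{Finite defects yield topological defects}

\begin{theorem}\label{thm:main}
If there is a nonzero finite defect between chiral nets $\cA$ and $\cB$, then there is a topological defect between them.
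\end{theorem}

\begin{proof}
We may assume that the nets are not both trivial and, passing to a summand, that the defect is irreducible.

\emph{Large distances.} Take the scaling limit with $r_n=n$ of the stationary defect of Proposition~\ref{prop:stationary}. By \eqref{eq:causal} we have $M(u,0)\subset\pi(D(u,0))\cong D(u,0)$. So Lemma~\ref{lem:PP} provides conditions (a) and (b) of Lemma~\ref{lem:index}, with $\ell=1$.

To check (c), let $(\xi_n)$ be a unit vector of $\hat H$. Since $r_n\to\infty$, the norm continuity of the translations of $\fF$ gives $\lim\|g(P)\xi_n-g(0)\xi_n\|=0$ for all $g\in C_0(\RR)$. By \eqref{eq:gP}, the state $\lim\langle\xi_n,\pi(\cdot)\xi_n\rangle$ of $\bB(K)$ is a ground state. By Lemma~\ref{lem:PP}(c), the real part of $Q\pi(w)Q$ is therefore at least $\frac12$ on $\hat H$, and this operator is invertible.

We now drop the hats. We have obtained a cyclic stationary defect with normal expectations of finite index
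\[
E:M(-\infty,0)\to\cA(-\infty,0)\qquad\text{and}\qquad M(0,\infty)\to\cB(0,\infty),
\]
where we identify the half-line algebras with their images. These expectations need not preserve the state of $\Omega$.

\emph{Short distances.} The relative commutant $Z:=\cA(-\infty,0)'\cap M(-\infty,0)$ is finite-dimensional, and $E$ restricts to a faithful state on it. Choose $k\in Z$ such that the conditional expectation $E':=E(k^*\cdot k)$ agrees on $Z$ with the state of $\Omega$. The intersection of the algebras $M(-\e,0)$, for $\e>0$, commutes with $\cA(-\infty,0)$ and so lies in $Z$. Hence the normal functional $\chi:=\langle\Omega,\cdot\,\Omega\rangle-\omega\circ E'$ vanishes on that intersection. By weak compactness of the unit ball,
\begin{equation}\label{eq:chi}
\big\|\chi|_{M(-\e,0)}\big\|\to0\qquad\text{as }\e\to0.
\end{equation}

Take the scaling limit with $r_n=1/n$. Let $x\in\fF(u,0)$, and let $y_1,y_2\in\cA(u,0)$ be regular. By \eqref{eq:sa} we have $\delta_nE'(x_n)\in\cA(u,0)$; call the weak limit of this sequence $x'$. By \eqref{eq:chi} and bimodularity,
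\[
\langle\hat\pi_\cA(y_1)\Omega,\,\sigma(x)\,\hat\pi_\cA(y_2)\Omega\rangle=\omega(y_1^*x'y_2).
\]
So $e_\cA\sigma(x)e_\cA=x'$ on $H_\cA$. The mirror argument applies to $\cB$. By translation covariance, the limit satisfies \eqref{eq:compress} for every bounded interval. Lemma~\ref{lem:sep} now gives faithful normal expectations of $\hat M(I)$ onto $\hat\pi_\cA(\cA(I))$ and $\hat\pi_\cB(\cB(I))$ that preserve the state of $\Omega$.

Finally, apply Lemma~\ref{lem:index} to this second limit, with $\ell=0$, $w=1$, and the expectation $E$, and apply its mirror as well. It shows that both inclusions admit expectations of finite index. By the last fact in Section~\ref{sec:facts}, the expectations that preserve $\Omega$ have finite index too.
\end{proof}

\noindent Together with Proposition~\ref{prop:topfinite} and the equivalence of finiteness and dualizability in \cite{BDH5}, this proves Theorem~\ref{thmA}.

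\subsection{Cancellation}

We use the following results of \cite[Sec.~2.3]{BDH5}. Finite nets and finite defects are closed under tensor product and fusion. The reverse $D^\dagger$ of a finite defect is its adjoint, and is finite. If $\cX$ is finite, then the coevaluation and evaluation defects for the duality between $\cX$ and $\cX^\op$ are finite.

\begin{theorem}\label{thm:cancel}
Commensurability is an equivalence relation compatible with tensor products. If $\cA\otimes\cX\sim\cB\otimes\cX$, then $\cA\sim\cB$.
\end{theorem}

\begin{proof}
The fusion of nonzero defects over an irreducible net is nonzero, because the Connes fusion of nonzero modules over a factor is nonzero. So being joined by a nonzero finite defect is an equivalence relation compatible with tensor products. By Theorem~\ref{thmA}, on chiral nets this relation is $\sim$.

Let $D$ be a nonzero finite defect from $\cA\otimes\cX$ to $\cB\otimes\cX$. The composite
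\[
\cA\xrightarrow{\ 1\otimes\mathrm{coev}\ }\cA\otimes\cX\otimes\cX^\op\xrightarrow{\ D\otimes1\ }\cB\otimes\cX\otimes\cX^\op\xrightarrow{\ 1\otimes\mathrm{ev}\ }\cB
\]
is a nonzero finite defect. Its source and target are chiral, so Theorem~\ref{thm:main} applies to it.
\end{proof}

\begin{corollary}\label{cor:coset}
Let $\cX\otimes\cC_1\subset\cA$ and $\cX\otimes\cC_2\subset\cB$ be finite index inclusions of chiral nets, with $\cA\sim\cB$. Then $\cC_1\sim\cC_2$, and some topological defect between $\cX\otimes\cC_1$ and $\cX\otimes\cC_2$ identifies the two copies of $\cX$.
\end{corollary}

\begin{proof}
A finite index inclusion is a topological defect, so $\cX\otimes\cC_1\sim\cA\sim\cB\sim\cX\otimes\cC_2$. Cancel $\cX$, and tensor the resulting topological defect with the vacuum representation of $\cX$.
\end{proof}

\appendix

\section{The stress tensor of a topological defect}

Definition~\ref{def:top} mentions only translations. Here we show that it implies covariance under all compactly supported diffeomorphisms of the line.

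We use the following results of Carpi and Weiner \cite[Sec.~4]{CW}. Let $f$ be a real vector field on the circle whose Fourier coefficients satisfy $\sum|n|^{3/2}|f_n|<\infty$; this holds if $f$ is $C^1$ and piecewise smooth. Then $T(f)$ is essentially self-adjoint on every core for $L_0$, and it is affiliated with $\cA(I)$ if $f$ is supported in the closure of $I$.

\begin{proposition}\label{prop:stress}
In a topological defect, $\cA$ and $\cB$ have the same central charge, and $\pi_\cA(e^{iT_\cA(g)})=\pi_\cB(e^{iT_\cB(g)})$ for every smooth real vector field $g$ of compact support in $\RR$.
\end{proposition}

\begin{proof}
\emph{Translations are inner.} Write the translation $e^{itP_\cA}$ of $H_\cA$ as a product $lr$ of unitaries, with $l$ in the algebra of a left half-line and $r$ in that of a right half-line. Such factorizations exist. Indeed, let $f$ be a smooth vector field on $\RR$ that equals $\partial_x$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. On the circle it is $C^1$ and piecewise smooth. Put $l_t:=e^{itT_\cA(f)}\in\cA(-\infty,1)$. By the Trotter formula, $r_t:=l_t^*e^{itP_\cA}$ lies in $\cA(-|t|,\infty)$.

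By \eqref{eq:sa}, the unitary $U_\cA(t):=\pi_\cA(l)\pi_\cA(r)$ is independent of the factorization and implements $\tau_t$ in $\pi_\cA$. So $c_t:=U(t)^*U_\cA(t)$ lies in the commutant of $\pi_\cA$.

Let $\Delta$ and $J$ be the modular objects of $M(0,\infty)$. As in the proof of Proposition~\ref{prop:topfinite}, conjugation by $J$ maps $\pi_\cA(\cA(0,\infty))$ to $\pi_\cA(\cA(-\infty,0))$ by the reflection. It follows that the commutant of $\pi_\cA$ is the relative commutant of $\pi_\cA(\cA(0,\infty))$ in the basic construction. This is finite-dimensional by Lemma~\ref{lem:basis}. It also follows that $\Delta^{is}$ implements the dilation by $e^{-2\pi s}$ in $\pi_\cA$. By Borchers' theorem \cite{Bor} it scales $U$ by the same factor, so $\Delta^{is}c_t\Delta^{-is}=c_{e^{-2\pi s}t}$. Thus $\|c_t-1\|$ depends only on the sign of $t$. It tends to $0$ with $t$, by finite-dimensionality, and so $c_t=1$. The same holds for $\cB$, and we conclude that
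\[
\pi_\cA(l_t)\pi_\cA(r_t)=U(t)=\pi_\cB(l_t)\pi_\cB(r_t),
\]
where $l_t$ and $r_t$ are formed in the appropriate net.

\emph{Two-point functions.} For $|t|<1$ we now have
\[
z_t:=\pi_\cB(l_t)^*\pi_\cA(l_t)=\pi_\cB(r_t)\pi_\cA(r_t)^*\in M(-\infty,1)\cap M(-1,\infty).
\]
By Lemma~\ref{lem:sep} and \eqref{eq:sa}, $e_\cA z_te_\cA$ lies in $\cA(-1,1)$. The self-adjoint elements $y_t:=e_\cA(z_t-z_t^*)e_\cA/2it$ satisfy
\[
y_t\Omega\to T_\cA(f)\Omega-e_\cA T_\cB(f)\Omega\qquad\text{as }t\to0.
\]
By locality, this vector has real inner product with $T_\cA(g)\Omega$ for every smooth real vector field $g$ on the circle that vanishes on $[-1,1]$.

The map $e_\cA:H_\cB\to H_\cA$ intertwines the modular groups of all bounded intervals. Hence it intertwines the two representations of the M\"obius group. The vectors $T(g)\Omega$ span an irreducible subrepresentation of lowest weight $2$, so there is a constant $\kappa$ with
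\[
\langle T_\cA(g)\Omega,T_\cB(g')\Omega\rangle=\kappa\,(g,g'),\qquad (g,g'):=\tfrac1{12}\textstyle\sum_{n\ge2}(n^3-n)\,\overline{g_{-n}}\,g'_{-n}.
\]
We have shown that $(c_\cA-\kappa)(g,f)$ is real whenever $g$ vanishes on $[-1,1]$. In any M\"obius chart, the imaginary part of $(g,f)$ is a nonzero multiple of $\int gf'''$. For such $g$ it is therefore a nonzero multiple of $g(\infty)$, because the second derivative of $f$ jumps at $\infty$. If $g$ is supported in $(1,\infty)$, then $(g,f)$ is real, and by the Reeh--Schlieder property it is not always zero. So $c_\cA-\kappa$ is real. Taking $g(\infty)\ne0$ then gives $c_\cA=\kappa$. Symmetrically, $c_\cB=\bar\kappa$. Hence $c_\cA=c_\cB$, and
\[
\|T_\cA(g)\Omega-T_\cB(g)\Omega\|^2=(c_\cA+c_\cB-2\kappa)(g,g)=0\qquad\text{for all }g.
\]

\emph{Operators.} Let $g$ be supported in a bounded interval $I$, and put $\zeta:=(T_\cA(g)+i)\Omega=(T_\cB(g)+i)\Omega$. Smearing with rotations and the Reeh--Schlieder argument show that $\cA(I)'\Omega$ contains a core for $L_0$, and hence for $T_\cA(g)$. So $\zeta$ is cyclic for $\cA(I)'$ in $H_\cA$, and it induces a faithful functional on $\cA(I)$. On $M(I)$ it induces the composite of that functional with $E_\cA$, so it is separating for $M(I)$. The two resolvents $\pi_\cA((T_\cA(g)+i)^{-1})$ and $\pi_\cB((T_\cB(g)+i)^{-1})$ lie in $M(I)$ and map $\zeta$ to $\Omega$. They are therefore equal.
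\end{proof}

\end{document}
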